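# The Critical Window for Dyadic Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Make each dyadic rectangle of area $2^{-n}$ in the unit square available with probability $p$, independently. Angel, Holroyd, Kozma, Wästlund and Winkler proved that a tiling by available rectangles exists, with exponentially small failure probability, when $p\ge0.8561$. We prove that the critical probability satisfies $0.84<p_c<0.8475$, that the failure probability is exponentially small for every $p>p_c$, and that its rate is asymptotic to $\sqrt{\kappa(p-p_c)}$. We also find its scaling limit in the critical window, which has width of order $n^{-2}$. The main tool is a two-sided recursion for blocked chains of tiles.

## 1. Introduction

A **dyadic tile** of **order** $n$ is a product of two dyadic subintervals of $[0,1]$ that has area $2^{-n}$. Declare each such tile **available** with probability $p$, independently. Let $T_n(p)$ be the probability that some set of available tiles tiles the unit square, and let
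$$p_c=\inf\{p:T_n(p)\to1\}.$$
Answering a question of Spencer, Angel, Holroyd, Kozma, Wästlund and Winkler [2] proved that $T_n(0.8560310279)\ge1-(0.999998)^n$. They also proved that $p_c\ge0.785996$, and that $T_n(p)\to0$ for $p<p_c$. We know of no published improvement of these bounds. Our first result improves both, and determines two decimal places of $p_c$.

**Theorem 1.** *We have $0.84<p_c<0.8475$, and $T_n(0.8475)\ge1-(0.981)^n$ for all $n$.*

The second extends the exponential bound to the whole supercritical range, with the best possible rate.

**Theorem 2.** *For $p_c<p<1$, the limit $\gamma(p)=-\lim n^{-1}\log(1-T_n(p))$ exists and is positive, and*
$$T_n(p)\ge1-e^{-\gamma(p)n}\qquad\text{for all }n.$$
*There is a constant $\kappa\in(0,\infty)$ such that $\gamma(p)\sim\sqrt{\kappa(p-p_c)}$ as $p\downarrow p_c$.*

The same constant governs the rest of the transition.

**Theorem 3.** *Let $\alpha\in\mathbb R$ and $\nu^2=\kappa\alpha$. If $\kappa\alpha>-4\pi^2$, then*
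$$n^2\bigl(1-T_n(p_c+\alpha n^{-2})\bigr)\longrightarrow\frac{\nu^2}{2\sinh^2(\nu/2)},$$
*where the right side equals $2$ at $\alpha=0$. If $\kappa\alpha<-4\pi^2$, then $T_n(p_c+\alpha n^{-2})\to0$. Moreover $\mathcal F(p)=-\lim2^{-n}\log T_n(p)$ satisfies*
$$\log_2\frac1{\mathcal F(p)}\sim\frac{2\pi}{\sqrt{\kappa(p_c-p)}}\qquad\text{as }p\uparrow p_c .$$

Thus the threshold for order $n$ lies at $p_c-(4\pi^2/\kappa+o(1))n^{-2}$. We do not obtain closed forms for $p_c$ or $\kappa$.

This is the behaviour that Derrida and Retaux [6] predicted for a recursive model of depinning. The limiting equation in §9 and its exponential solutions come from their paper; see also [4]. For their model the exponent $1/2$ was established in [3, 5], and solvable versions were analysed in [1, 8]. Those models have independent subtrees, whereas tiles overlap, and we use none of these results. We do borrow from that literature the idea of comparing a third moment with the product $\Pi_h$ of §7. The linearisation of a Riccati equation in §9 is classical; compare [4, 10].

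## 2. Preliminaries, and outline of proof

Write a tile as a pair $(u,v)$ of binary words, the initial digits of the two coordinates of its points. Its **left children** are $(u,v0),(u,v1)$, and its **right children** are $(u0,v),(u1,v)$. Tiles of order $n$ are **base tiles**, and a tile of order $n-h$ has **height** $h$. Put $q=1-p$ and $q_c=1-p_c$. Let $\omega$ be the set of unavailable base tiles. "Increasing" always refers to $\omega$.

A tile is **blocked** if it cannot be tiled by available base tiles. By [9, Theorem 1.1] (see also [2, §4]), *a tile of positive height is blocked if and only if it has a blocked left child and a blocked right child.* Hence
$$T_n^2\le T_{n+1}\le2T_n^2.\tag{1}$$
Put $z_h=1-T_h(p)$. By (1) and continuity, $z_h\le1/2$ whenever $p\ge p_c$.

The **right neighbours** of $(u,vy)$, where $y$ is a digit, are $(u0,v)$ and $(u1,v)$. As in [2], a **chain** with $b$ **bonds** is a sequence $\tau_0,\dots,\tau_b$ in which each tile is a right neighbour of the one before. It is blocked if all its tiles are. Flipping one digit in all first words with a given prefix is a symmetry of the model, and likewise for second words. So we may define, taking $n$ large enough,
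$$f_h(b)=4^b\,\mathbb P(\text{a given chain of height }h\text{ with }b\text{ bonds is blocked}).$$
Thus $f_h(0)=z_h$. Put
$$K_h(s)=\sum_{b\ge1}f_h(b)e^{sb},\qquad L_h(s)=z_h+K_h(s),\qquad M_k(h)=\sum_{b\ge1}b^kf_h(b),$$
and write $K_h=M_0(h)$ and $Y_h=1-2M_1(h)$. We often omit $h$. The notation $X\lesssim X'$ means $X=O(X')$. The constants $c,C>0$ may change from line to line.

A **witness** for an increasing event is a subset of $\omega$ that implies it. We use three standard facts about increasing events [7, Theorems 2.4, 2.12, 2.38]:

- They are positively correlated (Harris).
- The probability that several have pairwise disjoint witnesses is at most the product of their probabilities (BK).
- They satisfy $\mathbb P_{q^\theta}(A)\le\mathbb P_q(A)^\theta$ for $\theta>1$.

Integrating BK over level sets gives, for increasing functions $X_j\ge0$,
$$\mathbb E\max\Bigl\{\prod_jX_j(W_j):W_j\subseteq\omega\text{ pairwise disjoint}\Bigr\}\le\prod_j\mathbb EX_j.\tag{2}$$

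### Outline of proof

The argument of [2] is a union bound over blocking sets. We control its overcounting from both sides, and so obtain a recursion for $f_h$ with relative errors of order $z_h$. A few iterations of it prove Theorem 1.

At $p_c$ the errors are summable. Moment estimates then give compactness on the scale $b\asymp h$, and Liouville's theorem shows that every scaling limit is exponential in $b$. The limit has one free parameter, which we relate to $p$ by counting pivotal tiles.

### Organization

We study witnesses in §3 and derive the recursion in §4. We prove exponential decay in §5 and Theorem 1 in §6. The estimates at and near $p_c$ are in §7 and §8. We identify the scaling limit in §9 and complete the proofs in §10.

## 3. Blocked tiles and witnesses

Let $D(\tau)$ be the set of base tiles reachable from $\tau$ by passing from tiles to children, using only blocked tiles. It is empty if $\tau$ is not blocked. Otherwise it is a witness for $\tau$ and for all its blocked children, and it contains every minimal witness for $\tau$. For a set of tiles, $D$ denotes the union. Distinct tiles of the same shape contain no common base tile, so their sets $D$ are disjoint.

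The next lemma is a form of the disjointness argument in [2, §6].

**Lemma 4.** *In a chain of positive height, $D(\tau_i)\cap D(\tau_k)\subseteq D(\tau_{j-1}\cap\tau_j)$ whenever $i<j\le k$.*

*Proof.* Fix a base tile $w$, and call $\tau$ marked if $w\in D(\tau)$. The tiles of a given height containing $w$ form a chain. We show by induction on the height that the marked ones form an interval in it.

If $\tau_i$ and $\tau_k$ are marked, each has a marked child. The tiles $\tau_{j-1}\cap\tau_j$, for $i<j\le k$, lie weakly between these children, so they are marked by induction. Every $\tau_j$ with $i<j<k$ now has a marked child on each side, and so is marked. ∎

Consider a chain $\mathcal C=(\tau_0,\dots,\tau_b)$ of positive height. Put $m_j=\tau_{j-1}\cap\tau_j$. Let $\ell_j$ be the other right child of $\tau_{j-1}$, and $r_j$ the other left child of $\tau_j$. These three tiles have the same shape.

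Following [2], a **successor** of $\mathcal C$ consists of a left child of $\tau_0$, a right child of $\tau_b$, and, for each $j$, either $m_j$ or the pair $\ell_j,r_j$. The second choice is a **split**. The splits divide the successor into chains, which we call **segments**. Their numbers of bonds form a composition of $b+1$, and each composition arises from four successors.

The chain $\mathcal C$ is blocked if and only if some successor is. A blocked successor is **principal** if it splits only where $m_j$ is not blocked. By Lemma 4, the segments of a principal successor have pairwise disjoint sets $D$.

**Lemma 5.** *Let $\mathcal C$ be a blocked chain of positive height, and suppose that both right children $d,d'$ of its last tile are blocked. Delete the last tile from a principal successor. The remaining tiles have a witness in $D(\mathcal C)$ that avoids $D(d)$ or avoids $D(d')$.*

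*Proof.* We use induction on the height. Ending in $d$ and ending in $d'$ both give principal successors. So the sets $D$ of all segments but the last avoid $D(d)\cup D(d')$. Let $\mathcal C'$ be what remains of the last segment. It suffices to find a witness for $\mathcal C'$ in $D(\mathcal C')$ that avoids $D(d)$ or $D(d')$. At height $0$, take $\mathcal C'$ itself.

Otherwise, let $\tau$ be the last tile of $\mathcal C'$. Its right children are $e=\tau\cap d$ and $e'=\tau\cap d'$. By Lemma 4,
$$D(\mathcal C')\cap D(d)\subseteq D(e),\qquad D(\mathcal C')\cap D(d')\subseteq D(e').$$
If $e$ or $e'$ is not blocked, take $D(\mathcal C')$. If both are blocked, the inductive hypothesis for $\mathcal C'$ gives a set $W\subseteq D(\mathcal C')$ that avoids $D(e)$, say. Then $W\cup D(e')$ is a witness for $\mathcal C'$ that avoids $D(e)$, and hence $D(d)$. ∎

The mirror image of Lemma 5 also holds.

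## 4. The recursion for chains

Let $\mathcal C$ have height $h+1$ and $b$ bonds, and write $z=z_h$ and $f=f_h$. We identify a tile with the event that it is blocked, and write intersections of events as products. Put $E_j=m_j\cup\ell_jr_j$. Fix a left child $a$ of $\tau_0$ and a right child $d$ of $\tau_b$, and define
$$V_j=4^{b+1}\,\mathbb P(a\,m_1\cdots m_j\,E_{j+1}\cdots E_b\,d).$$
Then $V_j$ decreases from $U(b):=V_0$ to $V_b=f(b+1)$.

**Proposition 6.** *For all $p$ and $h$, and $1\le j\le b$ in (4),*
$$(1-z)^2U(b)\le f_{h+1}(b)\le(1-z/2)^2U(b),\tag{3}$$
$$(1-3z)f(j)U(b-j)-z^2V_j\le V_{j-1}-V_j\le(1-z)f(j)U(b-j).\tag{4}$$
*Also, $4^b$ times the probability that $\mathcal C$ has more than one blocked successor is*
$$\lesssim(z+bz^2)U(b)+z\sum_{j=1}^bU(j-1)U(b-j).\tag{5}$$

*Proof.* Let $d'$ be the other right child of $\tau_b$. Let $\mathcal L$ be $E_1\cdots E_b$, intersected either with $a$ or with the union of both left children of $\tau_0$. By symmetry $\mathbb P(\mathcal Ld)=\mathbb P(\mathcal Ld')$. Lemma 5 shows that on $\mathcal Ldd'$, either $\mathcal Ld$ and $d'$ have disjoint witnesses, or $\mathcal Ld'$ and $d$ do. Harris and BK therefore give
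$$z\,\mathbb P(\mathcal Ld)\le\mathbb P(\mathcal Ldd')\le2z\,\mathbb P(\mathcal Ld).\tag{6}$$
Inclusion–exclusion at each end of the chain proves (3).

Now fix $j$ and drop it from $\ell_j,m_j,r_j$. Put
$$\mathcal L=a\,m_1\cdots m_{j-1},\qquad\mathcal R=E_{j+1}\cdots E_b\,d,\qquad X=\mathbb P(\mathcal L\ell)\,\mathbb P(r\mathcal R).$$
Then $4^{b+1}X=f(j)U(b-j)$. By symmetry, $X$ is unchanged if $\ell$ or $r$ is replaced by $m$. Also
$$V_{j-1}-V_j=4^{b+1}\,\mathbb P(\mathcal L\ell r\mathcal R\,m^c).$$
On this event $\mathcal L\ell$ and $r\mathcal R$ have disjoint witnesses, by Lemma 4. Having disjoint witnesses is an increasing event, and $m^c$ is decreasing. So Harris and BK give the upper bound in (4).

On $\mathcal L\ell mr\mathcal R$, Lemma 5 gives a witness for $\mathcal L$ that avoids $D(m)$ or $D(\ell)$, and one for $\mathcal R$ that avoids $D(m)$ or $D(r)$. They lie in $D(\tau_0,\dots,\tau_{j-1})$ and $D(\tau_j,\dots,\tau_b)$ respectively, and these two sets meet only inside $D(m)$. So one of the triples
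$$(\mathcal L\ell,\ m,\ r\mathcal R),\quad(\mathcal L\ell,\ m\mathcal R,\ r),\quad(\ell,\ \mathcal Lm,\ r\mathcal R),\quad(\ell,\ \mathcal Lm\mathcal R,\ r)$$
has pairwise disjoint witnesses. By BK,
$$\mathbb P(\mathcal L\ell mr\mathcal R)\le3zX+z^2\,\mathbb P(\mathcal Lm\mathcal R).\tag{7}$$
Since $\mathbb P(\mathcal L\ell r\mathcal R)\ge X$ by Harris, the lower bound in (4) follows.

The proof of (7) applies equally to $\mathcal L=aE_1\cdots E_{j-1}$. If two successors are blocked, then both children at one end are blocked, or $\ell_jm_jr_j$ occurs for some $j$. So (6) and (7) give (5). ∎

We record some consequences. Let $*$ denote convolution over positive indices, and put $\Phi f(b)=\sum_{k\ge1}f^{*k}(b+1)$. Summing (4) gives
$$(1-z)^2f(b+1)\le f_{h+1}(b)\le\Phi f(b).\tag{8}$$
The upper bound corresponds to the generating function of [2]. For $s\ge0$ with $K_h(s)<1$, it implies
$$L_{h+1}(s)\le\frac{e^{-s}K_h(s)}{1-K_h(s)},\qquad K_{h+1}'(s)\le e^{-s}\,\Psi\bigl(K_h(s),K_h'(s)\bigr),\tag{9}$$
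where
$$\Psi(K,M)=\frac M{(1-K)^2}-\frac K{1-K}.$$
Note that $\Psi(K,M)\le M$ if $M\le(1-K)/(2-K)$.

Suppose that $z\le1/4$, and put $\beta=1-z^2$. Iterating the lower bound in (4) gives
$$U(b)\ge\beta^bf(b+1)+(1-3z)\sum_{j=1}^b\beta^{j-1}f(j)U(b-j).\tag{10}$$
In particular,
$$f_{h+1}(b)\ge(1-z)^2\beta^b\bigl[f(b+1)+(1-3z)(f*f)(b+1)\bigr].\tag{11}$$
Alternatively, we may use that lower bound for at most $2/z$ values of $j$, and the bound $0$ for the others. This gives
$$f_{h+1}(b)\ge(1-4z)\Bigl[f(b+1)+(1-3z)\sum_{\substack{i+j=b+1\\1\le\min(i,j)\le1/z}}f(i)f(j)\Bigr].\tag{12}$$

**Corollary 7.** *Let $z\le1/4$. If $f(b)\ge ar^b$ for $b\le B+1$, then for $b\le B$,*
$$f_{h+1}(b)\ge(1-z)^2ar\,\bigl[r(1-z^2+(1-3z)a)\bigr]^b.$$
*If $f(b)\le AR^b$ for all $b$, then*
$$f_{h+1}(b)\le(1-z/2)^2AR\,\bigl[R(1+(1-z)A)\bigr]^b.$$

*Proof.* Induction on $b$, using (10) and (4) respectively, bounds $U(b)$ by these expressions without their squared factors. Now apply (3). ∎

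## 5. Rays and exponential decay

A **ray** of a tile $(u,v)$ of height $h$ is a word $x$ of length $h$ such that $(ux_1\cdots x_j,v)$ is blocked for all $0\le j\le h$. Every blocked tile has a ray. Left rays are defined symmetrically. We use the following observation repeatedly.

$(\ast)$ *If $(u,vy)$ has ray $x$, and $(ux_1\cdots x_j,v)$ has a blocked right child, then $(ux_1\cdots x_i,v)$ is blocked for all $i\le j$.*

Indeed, each of these tiles has a blocked left child.

**Lemma 8.** *Put $Q_h=1-\prod_{i<h}(1-(1-p^2)z_i)$. Then $z_{h+1}\ge z_h(2Q_h-z_h)$.*

*Proof.* Condition on the base tiles inside a blocked tile $(u,vy)$ of height $h$, and fix a ray $x$. A bar will denote the opposite digit. For $0\le j<h$, put $u_j=ux_1\cdots x_j\bar x_{j+1}$.

With probability $z_{h-j-1}$, the tile $(u_j,v\bar y)$ is blocked, and so has a ray $x'$. Given this, with probability $1-p^2$ one of the base tiles $(u_jx'0,v)$ and $(u_jx'1,v)$ is unavailable. In that case $(\ast)$ shows that $(u_j,v)$ is blocked, and then that $(u,v)$ is blocked.

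These $h$ trials use disjoint sets of base tiles, none of them inside $(u,vy)$. So $(u,v)$ is blocked with conditional probability at least $Q_h$. Inclusion–exclusion over $y$ finishes the proof. ∎

If $p_c<p<1$, then $z_h\to0$, so $\lim Q_h\le1/2$. Hence $\sum z_h\le(\log2)/(1-p^2)$. Letting $p\downarrow p_c$ and iterating (8), we find that
$$\sum_hz_h\lesssim1,\qquad f_h(b)\lesssim z_{h+b}\qquad\text{for all }p\ge p_c.\tag{13}$$
In particular, $K_h\to0$ uniformly in $p\ge p_c$.

**Lemma 9.** *If $p\ge p_c$, then $z_{i+j+1}\ge z_iz_j$.*

*Proof.* Take $n=i+j+1$. Consider the tiles $(\emptyset,y)$ with $|y|=j+1$, and $(x,\emptyset)$ with $|x|=i+1$. No two of them contain a common base tile. Each blocked tile of the first kind picks a uniformly random ray, and each of the second kind a uniformly random left ray. Let $Z$ count the pairs $(x,y)$ that pick $x_1\cdots x_i$ and $y_1\cdots y_j$ respectively.

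For such a pair, downward induction shows that all the tiles $(x_1\cdots x_k,y_1\cdots y_l)$ with $k\le i$ and $l\le j$ are blocked. These include the unit square.

By symmetry, $\mu:=\mathbb EZ=4z_iz_j$. Pairs that share neither word are independent. Two counted pairs that share one word can differ only in the last digit of the other. Thus $\mathbb EZ^2\le\mu(1+z_i+z_j+\mu)\le3\mu$, and $\mathbb P(Z>0)\ge\mu/3$. ∎

By Fekete's lemma, $\gamma(p)$ exists for $p\ge p_c$, and $z_n\le e^{-\gamma(p)(n+1)}$.

**Lemma 10.** *(i) If $K_h'(s)\le1/4$ for some $h$ and some $s>0$, then $K_n'(s)$ and $z_n$ are $O(e^{-sn})$.*

*(ii) For each $h$, the sequence $f_h(b)$ decays exponentially in $b$, uniformly for $p$ near $p_c$.*

*(iii) At $p_c$, we have $M_1(h)\ge1/4$ for all $h$.*

*Proof.* Part (i) follows from (9), since $z_{h+1}\le K_h(s)\le K_h'(s)$.

For (ii), use (13) and continuity to find $b_0$ such that $4^{h+1}f_h(b_0)<1$ near $p_c$. Tiles more than $h$ apart in a chain are independent. So each further block of $b_0+h+1$ bonds contributes at most this factor.

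If (iii) failed, then by (ii) the hypothesis of (i) would hold for some $p<p_c$. ∎

*Proof of the first assertion of Theorem 2.* It remains to show that $\gamma(p)>0$. Write $q=q_c^\theta$ with $\theta>1$. By (13),
$$f_h(b;p)\lesssim4^{-(\theta-1)b}z_{h+b}(p_c)^\theta.$$
So $K_h'(s)\to0$ for $s<(\theta-1)\log4$, and Lemma 10(i) applies. ∎

## 6. Numerical bounds

We start from an exact formula at height $2$.

**Lemma 11.** *Put $\rho=1-p^2$ and*
$$\mathbf v=\begin{pmatrix}2\rho\\1-p^4\end{pmatrix},\quad\mathbf W=\begin{pmatrix}qp^3&q^2p^2\\q^2p^2&2q^2p^2+4q^3p+q^4\end{pmatrix},\quad\mathbf B=\begin{pmatrix}1+\rho^2&1+\rho^2\\1+\rho^2&1\end{pmatrix}.$$
*Then $f_2(b)=4^b\,\mathbf v^{\mathsf T}\mathbf W(\mathbf{BW})^b\mathbf v$.*

*Proof.* A tile $\tau$ of height $2$ has four central base tiles, namely the intersections of a left child with a right child. Distinct tiles of height $2$ have disjoint sets of central tiles. Say that $\tau$ lights a child if that child contains an unavailable central tile of $\tau$. This has probability $\rho$. Embed the chain so that each child has two parents. A child is then blocked if and only if both parents light it.

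The probability that $\tau$ lights exactly a prescribed set of $i$ left children and a prescribed set of $k$ right children is $\mathbf W_{ik}$. The second parents of the $\ell_j$, the $r_j$ and the four end children are distinct and lie off the chain. So, given the lit sets along the chain, the conditions at the bonds and at the ends are independent.

Sum their probabilities over lit sets of given sizes. An end gives $\mathbf v$. A bond has probability $1$ if both sides light $m_j$. Otherwise it has probability $\rho^2$ if $\ell_j$ and $r_j$ are lit, and $0$ if not. This gives $\mathbf B$. ∎

The matrix $\mathbf{BW}$ is positive. So for $b\ge2$, the ratio $f_2(b+1)/f_2(b)$ lies between the two componentwise ratios of $4(\mathbf{BW})^3\mathbf v$ to $(\mathbf{BW})^2\mathbf v$. Computing these, and the case $b=1$ directly, gives the following.

| $p$ | $z_2$ | $f_2(1)$ | $f_2(b+1)/f_2(b)$ for $b\ge1$ |
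|---|---|---|---|
| 0.8475 | 0.0493624… | 0.0362749… | in $[0.73634,\,0.73637]$ |
| 0.84 | 0.0563020… | 0.0438234… | in $[0.78004,\,0.78007]$ |

*Proof of Theorem 1.* Suppose that $ar^b\le f_h(b)\le AR^b$ for all $b\ge0$, with $A\le1/4$. Then $a\le z_h\le A$. By Corollary 7, the same bounds hold at height $h+1$ with
$$a'=(1-A)^2ar,\qquad r'=r\bigl(1-A^2+(1-3A)a\bigr),$$
$$A'=(1-a/2)^2AR,\qquad R'=R\bigl(1+(1-a)A\bigr).$$
We iterate from $h=2$. At each step we round $a,r$ down and $A,R$ up to six decimal places. The even steps are shown.

| $p$ | $h$ | $a$ | $r$ | $A$ | $R$ |
|---|---|---|---|---|---|
| 0.8475 | 2 | .049263 | .736340 | .049363 | .736370 |
| | 4 | .023386 | .787021 | .025793 | .796715 |
| | 6 | .013477 | .816344 | .016110 | .832894 |
| | 8 | .008571 | .834910 | .011083 | .857214 |
| 0.84 | 2 | .056180 | .780040 | .056303 | .780070 |
| | 4 | .029185 | .840398 | .032767 | .854277 |
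| | 6 | .018709 | .879131 | .023414 | .904863 |
| | 8 | .013445 | .906702 | .018946 | .944599 |
| | 10 | .010392 | .927786 | .016792 | .979047 |
| | 12 | .008448 | .944735 | .016044 | 1.011360 |
| | 14 | .007121 | .958843 | .016405 | 1.043854 |
| | 16 | .006159 | .970846 | .017919 | 1.078776 |
| | 18 | .005415 | .981136 | .020974 | 1.118961 |
| | 20 | .004787 | .989812 | .026530 | 1.168834 |
| | 22 | .004189 | .996577 | .036858 | 1.236553 |
| | 24 | .003524 | 1.000219 | .057959 | 1.339898 |

At $p=0.84$ we reach $r>1$, so $f_{24}$ is unbounded. By (13), $p_c>0.84$.

At $p=0.8475$, continue from $h=8$ with the weaker map $(A,R)\mapsto(AR,R(1+A))$. Put $I=R-1-\log R-A$. Each step increases $I$ by $A-\log(1+A)\ge0$. Also, if $I>0$ and $R<1$, then $R(1+A)\le Re^A<e^{R-1}<1$. At $h=8$,
$$I>0.000198>0.981-1-\log0.981.$$
Hence $R<0.981$ at all later steps. So $z_n=O(0.981^n)$ and $M_1(n)\to0$. Lemma 10(iii) gives $p_c<0.8475$, and Lemma 9 gives $z_n\le0.981^n$. ∎

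## 7. Moments at the critical point

From now on, $\Pi_h=\prod_{i<h}(1+2K_i)$ is evaluated at $p_c$.

**Proposition 12.** *At $p_c$, the ratio $M_3(h)/\Pi_h$ has a positive finite limit. Moreover*
$$\Pi_h\asymp h^2,\qquad K_h\asymp1/h,\qquad|Y_h|\lesssim1/h,\qquad L_h(c/h)\lesssim1/h.$$

*Proof.* All moments are finite by Lemma 10(ii). Throughout, $h$ is large.

*Step 1: $M_1\to1/2$.* Suppose that $M_1(h)\le1/2-2\eta$ for some $h$ so large that $K_i\le\eta/2$ for all $i\ge h$. Choose $0<s\le\eta/2$ with $K_h'(s)\le1/2-\eta$. Since $K_i(s)\le K_i+sK_i'(s)$, induction in (9) gives $K_{i+1}'(s)\le e^{-s}K_i'(s)$ for $i\ge h$. This contradicts Lemma 10(iii). So $\liminf M_1\ge1/2$.

For the other direction take $p>p_c$, so that $M_1(h)\to0$. Put $K_\le=\sum_{1\le b\le1/z}f(b)$, and note that $K-K_\le\le zM_1$. Multiplying (12) by $b$ and summing gives
$$M_1(h+1)\ge(1-4z)\bigl[(1-Cz)M_1+K_\le(2M_1-1-K)\bigr].$$
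By (13), if $M_1(h)\ge1/2+\eta$ and $h\ge h_0(\eta)$, then $M_1$ stays above $1/2$ for ever. Here $h_0$ does not depend on $p$. So $M_1(h)<1/2+\eta$ for $h\ge h_0$, and we let $p\downarrow p_c$.

*Step 2: moment recursions.* Put $e_h=z_h+K_h^2$. We compare (8) with (12). The terms $f^{*i}$ with $i\ge3$ contribute $O(K^2M_k)$ to the $k$th moment. The pairs omitted from (12) contribute $O(zM_1M_k)$. Moments are log-convex and $M_1\asymp1$, so $M_{k-1}\lesssim KM_k$. Expanding the shift by one, we obtain
$$K_{h+1}+z_{h+1}=K+K^2+O(eK),$$
$$M_k(h+1)=M_k-kM_{k-1}+\sum_{i=0}^k\binom kiM_iM_{k-i}+O(eM_k),\qquad1\le k\le4.$$
Summing the first relation and using (13) shows that $\sum e_h<\infty$. The case $k=1$ of the second reads
$$Y_{h+1}=(1+2K_h)Y_h+O(e_h).\tag{14}$$
Since $Y_h\to0$, it follows that
$$|Y_h|\lesssim\sum_{i\ge h}e_i\,\Pi_h/\Pi_{i+1}.\tag{15}$$
As $2K_h\Pi_h=\Pi_{h+1}-\Pi_h$, the sequence $\tilde e_h=e_h+K_h|Y_h|$ is summable. Put $\lambda_h=1+2K_h$. The remaining cases read
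$$\begin{aligned}M_2(h+1)&=(\lambda_h+O(\tilde e_h))M_2-2M_1(1-M_1),\\M_3(h+1)&=(\lambda_h+O(\tilde e_h))M_3,\\M_4(h+1)&=(\lambda_h+O(\tilde e_h))M_4+6M_2^2.\end{aligned}$$

*Step 3: orders of magnitude.* The middle relation shows that $M_3/\Pi_h$ has a positive finite limit. So $M_2^2\le M_1M_3\lesssim\Pi_h$, and the last relation gives $M_4\lesssim h\Pi_h$. Hölder's inequality $M_3^3\le M_1M_4^2$ now gives $\Pi_h\lesssim h^2$.

Put $J_h=\sum_{i\ge h}1/\Pi_i$. The first relation and $M_2\ge0$ give $J_h\lesssim M_2/\Pi_h\lesssim\Pi_h^{-1/2}$. Thus $J_h^2\lesssim J_h-J_{h+1}$, whence $J_h\lesssim1/h$. Therefore $\Pi_{2h}\gtrsim h^2$.

It follows that $\sum_{h/2\le i\le h}K_i\lesssim1$. By (9), $1/K_i\le1/K_h+h-i$ for these $i$, and so $K_h\lesssim1/h$. The reverse bound follows from $M_1^3\le K^2M_3$. By (9) again,
$$z_{i+1}\le K_i-K_{i+1}+2K_i^2.\tag{16}$$
Hence $\sum_{i\ge h}e_i\lesssim1/h$, and (15) gives $|Y_h|\lesssim1/h$.

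*Step 4: tails.* Take $s=c/n$ and $h\le n$. Suppose that $s^2K_h'''(s)$ is smaller than a suitable absolute constant. At the point $s$ we have $K'\le M_1+sK''$ and $(K'')^2\le K'K'''$. So $K'\le1$ and $K_h(s)\le K_h+s$. The third derivative of the bound (8) gives, at $s$,
$$K_{h+1}'''\le\frac{K'''}{(1-K)^2}+\frac{3K''(2K'-1+K)}{(1-K)^3}+O(1).$$
Here $|2K'-1+K|\lesssim1/h+sK''$, and $K'''\ge M_3\gtrsim h^2$. Therefore
$$K_{h+1}'''(s)\le\bigl(\lambda_h+O(h^{-2}+s)\bigr)K_h'''(s).$$
Start at a fixed large height, using Lemma 10(ii). Induction gives $K_h'''(s)\lesssim h^2$, with a constant independent of $c$. So the supposition persists up to $h=n$ if $c$ is small. Separating $b\le n$ from $b>n$ gives $L_n(c/n)\lesssim1/n$. ∎

## 8. Witness sizes and pivotal tiles

For a blocked chain, let $N^*$ be the largest size of an inclusion-minimal witness. Let $N$ be the number of **pivotal** tiles, meaning those that belong to every witness. Set both to $0$ if the chain is not blocked. Then $N\le N^*$, and $N^*$ is increasing. We write $\mathbb E_{h,b}$ for expectations concerning a chain of height $h$ with $b$ bonds.

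**Lemma 13.** *At $p_c$, put $g_h(b)=4^b\,\mathbb E_{h,b}[(1+\varepsilon)^{N^*}-1]$ and $G_k(h)=\sum_{b\ge1}b^kg_h(b)$. If $\varepsilon h^2\le c$, then $G_0(h)\lesssim\varepsilon h$ and $G_1(h)\lesssim\varepsilon h^2$.*

*Proof.* Regard a minimal witness as the whole configuration, and take a principal successor. This shows that the witness is a disjoint union of minimal witnesses for the segments of a successor. Expand $\prod(1+\varepsilon)^{N_j^*}-1$ in the quantities $(1+\varepsilon)^{N_j^*}-1$, and apply (2). We obtain
$$g_{h+1}\le\Phi(f_h+g_h)-\Phi f_h.$$
Suppose that $G_0(i)\le1/i$ and $G_1(i)\le1/i\cdot i$ at the large heights $i<h$ under consideration. The right side above is the shift of $g_h$, plus a remainder of total mass $O(G_0(h)/h)$. So
$$G_0(h)\le\frac{G_1(h-k)}k+C\sum_{i=h-k}^{h-1}\frac{G_0(i)}i.\tag{17}$$
Also $G_1(i+1)\le\Psi(K+G_0,M_1+G_1)-\Psi(K,M_1)$, and $\partial_K\Psi=(2M-1+K)/(1-K)^3$. Changing $K$ first and then $M$, we obtain from Proposition 12
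$$G_1(i+1)\le\bigl(\lambda_i+O(i^{-2}+G_0(i))\bigr)G_1(i)+O(G_0(i)/i).\tag{18}$$

We prove by induction that $G_1(h)\le B\varepsilon h^2$ and $G_0(h)\le(2B/\eta)\varepsilon h$. Fix $\eta$ so small that (17), with $k=\lceil\eta h\rceil$, propagates the second bound.

For $h$ up to any fixed $h_0$, both quantities are at most $B_0\varepsilon$ when $\varepsilon$ is small, where $B_0=B_0(h_0)$. This follows from Lemma 10(ii), since $N^*\le C(h_0)(b+1)$. Dividing (18) by $\Pi_{i+1}$ and summing from $h_0$ gives
$$G_1(h)\le C\Bigl(B_0+\frac B{\eta h_0}\Bigr)e^{CBc/\eta}\,\varepsilon h^2.$$
Choose $h_0$ large, then $B$ large, then $c$ small. This closes the induction, and also justifies the supposition. ∎

**Proposition 14.** *If $h\ge1$ and $p\ge p_c-c/h^2$, then*
$$\sum_{b\ge1}(1+b/h)\,4^b\,\mathbb E_{h,b}[(N^*)^k]\lesssim h^{2k-1}\qquad(k=1,2),\tag{19}$$
$$L_h(c/h)\lesssim1/h,\qquad f_h(b)\lesssim h/(h+b)^3.\tag{20}$$

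*Proof.* By monotonicity we may assume that $q\ge q_c$. Retain each unavailable tile with probability $q_c/q$. If a largest minimal witness is retained, then $N^*$ does not change. So
$$\mathbb P_q(N^*=k)\le(q/q_c)^k\,\mathbb P_{q_c}(N^*=k)\qquad(k\ge1).$$
Lemma 13, with $\varepsilon\asymp h^{-2}$, now gives (19). By Cauchy–Schwarz, it also follows that $f_h(b;p)^2\le f_h(b)(f_h(b)+g_h(b))$, with the right side taken at $p_c$. A second use of Cauchy–Schwarz gives the first bound in (20).

Reduce $c$ so that this bound holds up to height $2h$. By (16), $\sum_{H\le i\le2H}z_i\lesssim1/H$ for $H\le h$. Put
$$F_i(k)=f_i(k-i).$$
By (8), $F_i(k)\lesssim F_{i'}(k)$ for $i\le i'\le\min(k,2h)$. By (3) and (4),
$$F_{i+1}(k)-F_i(k)\le C\sum_{\substack{m+m'=k+i\\m,m'>i}}F_i(m)F_{i+1}(m').$$
Sum this over $H\le i+1<2H$. Each pair $(m,m')$ occurs at most once, and $\max(m,m')\ge k/2$. With $F^*(m)=F_{\min(m,2H)}(m)$, the sum is therefore
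$$\lesssim\sum_{m\ge H}F^*(m)\sum_{m\ge\max(H,k/2)}F^*(m)\lesssim\frac1H\cdot\frac{H^2}{k^3}.$$
Here we used $M_3(2H)\lesssim H^2$ when $k\ge8H$. Summing over dyadic $H\le h$ gives $F_h(k)\lesssim h/k^3$, since $F_0(k)=q(4q)^k$ and $4q<0.7$. ∎

Let $P(q)$ be the probability that a given chain is blocked. Delete each tile of $\omega$ with probability $\varepsilon$. The chain can become unblocked without losing a pivotal tile only in the following way: a non-pivotal tile of a fixed minimal witness is deleted, and so is a tile of a minimal witness avoiding that tile. Hence
$$|P(q)-P(q-\varepsilon q)-\varepsilon\,\mathbb EN|\le\varepsilon^2\,\mathbb E(N^*)^2.$$
Thus $qP'=\mathbb EN$ and $q^2|P''|\le2\mathbb E(N^*)^2$. Put $S_h=\partial_pY_h(p_c)$. By (19), $S_h\lesssim h^2$, and for $|\varepsilon|\le c/h^2$,
$$K_h(p_c+\varepsilon)=K_h(p_c)+O(|\varepsilon|h),\qquad Y_h(p_c+\varepsilon)=\varepsilon S_h+O(1/h+\varepsilon^2h^4).\tag{21}$$
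In (21) the argument indicates the value of $p$.

**Proposition 15.** *The ratio $S_h/\Pi_h$ has a positive finite limit.*

*Proof.* Take $p=p_c+h^{-5/2}$ and $h\le h'\le2h$. Relation (14) holds at $p$ with error $O(h^{-2})$, since its proof uses only upper bounds on $z$, $K$ and $M_1$. Iterating it and using (21) gives
$$Y_{h'}(p)=(\Pi_{h'}/\Pi_h)\,Y_h(p)+O(1/h).$$
By (21) again, $S_{h'}/\Pi_{h'}-S_h/\Pi_h=O(h^{-1/2})$. So the limit exists, and if it is zero then $S_h\lesssim h^{3/2}$. We exclude this by proving that $S_h\gtrsim h^{1.8}$.

Work at $p_c$. For $0\le\theta\le1$, put $f_h^\theta(b)=4^b\,\mathbb E_{h,b}[\theta^N;\text{blocked}]$, and define $K^\theta$ and $Y^\theta$ from $f^\theta$. The function $\theta^N\mathbf 1_{\text{blocked}}$ is increasing, and is unchanged when $\omega$ is replaced by the set $D$ of the chain. If only one successor is blocked, then it is principal, and the pivotal tiles of its segments are distinct pivotal tiles of the chain.

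By (2), $f_{h+1}^\theta$ is therefore at most $\Phi f_h^\theta$ plus a constant times (5). The first moment of (5) in $b$ is $O(h^{-2})$, by (20). So $y_h(\theta)=Y_h^\theta-Y_h$ satisfies
$$y_{h+1}(\theta)\ge(1+2K_h^\theta)\,y_h(\theta)-O(h^{-2}).\tag{22}$$
The function $y_h$ is concave and decreasing, with $y_h(1)=0$ and $-y_h'(1)=q_cS_h$. Splitting the sum at $b=h\sqrt{y_h}$ and using (20) gives
$$K_h-K_h^\theta\lesssim\sqrt{y_h(\theta)}/h.\tag{23}$$

We next show that $y_h(0)\ge c$. Let $Z$ be the number of rays of the last tile $(u,vy)$ of the chain. Each ray $x$ supplies two base tiles $(ux0,v)$ and $(ux1,v)$ that lie in no tile of the chain. By $(\ast)$, if one of these is unavailable then some right neighbour is blocked. Hence
$$4^b\,\mathbb E[p^{2Z};\text{blocked}]\ge f(b)-f(b+1)/2.$$
Condition on all base tiles other than those of the form $(ux,vy)$. The other tiles of the chain are then determined, and $Z$ is binomial with parameters $k$ and $q$ for some $k$. Treating large $k$ and bounded $k$ separately gives
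$$\mathbb E[p^{2Z};Z\ge1]\le\tfrac14\mathbb P(Z\ge1)+C\,\mathbb P(Z=1).$$
If the chain is blocked and $Z=1$, then the end of the ray is pivotal. So $4^b\,\mathbb P(N\ge1)\gtrsim\frac34f(b)-\frac12f(b+1)$. Summing against $b$ gives $y_h(0)\gtrsim M_1\gtrsim1$.

Fix a small $\eta>0$, and define $\theta_h$ by $y_h(\theta_h)=\eta$. Since $K_h\gtrsim1/h$, (22) and (23) give $y_{h+1}(\theta_h)\ge\eta(1+1.8K_h)$ for large $h$. By concavity, $1-\theta_{h+1}\le(1-\theta_h)/(1+1.8K_h)$. Therefore
$$q_cS_h\ge\frac\eta{1-\theta_h}\gtrsim\Pi_h^{0.9}\gtrsim h^{1.8}.\qquad∎$$

## 9. The scaling limit

For real $\nu^2$, put
$$\delta(t)=\nu\coth\frac{\nu t}2,\qquad\zeta(t)=\frac{\nu^2}{2\sinh^2(\nu t/2)},$$
so that $\delta'=-\zeta$ and $\zeta'=-\delta\zeta$. These functions are regular for $0<t<t_*$, where $t_*=2\pi/|\nu|$ if $\nu^2<0$, and $t_*=\infty$ otherwise.

**Proposition 16.** *There is $\kappa\in(0,\infty)$ with the following property. If $p=p_c+\alpha n^{-2}$ and $\nu^2=\kappa\alpha$, then*
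$$n^2f_{\lfloor nt\rfloor}(\lfloor ny\rfloor)\longrightarrow\zeta(t)e^{-\delta(t)y},$$
*locally uniformly in $0<t<t_*$ and $y\ge0$.*

*Proof.* Proposition 14 applies at heights $nt$ with $t<t_0$, where $t_0=\sqrt{c/|\alpha|}$ if $\alpha<0$, and $t_0=\infty$ otherwise.

*Step 1: compactness.* Let $h\asymp n$ be in this range, and let $s=\sigma/n$, with $\sigma$ bounded and $\operatorname{Re}s\le c/(2h)$. By (8), (11) and (20),
$$L_{h+1}(s)-L_h(s)=-sL_h(s)-z_h+L_h(s)^2+O(n^{-3}).$$
So along a subsequence, $nL_{\lfloor nt\rfloor}(\sigma/n)$ converges locally uniformly to a function $\Lambda(t,\sigma)$, and $n^2z_{\lfloor nt\rfloor}$ converges weakly to a function $\hat\zeta$ with $0\le\hat\zeta\lesssim t^{-2}$. After reducing $c$, the function $\Lambda$ is analytic on $\operatorname{Re}\sigma\le c/t$, and there
$$|\Lambda|\lesssim1/t,\qquad|\partial_\sigma\Lambda|\lesssim1,\qquad\partial_t\Lambda=-\sigma\Lambda-\hat\zeta+\Lambda^2\quad\text{a.e.}$$
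By (21), as $t\downarrow0$,
$$1-2\partial_\sigma\Lambda(t,0)=O(|\alpha|t^2).\tag{24}$$

*Step 2: identifying $\Lambda$.* Fix $t_1<t_0$, and put $\psi(t)=\exp\int_t^{t_1}\Lambda(t',0)\,dt'$. From (21) and $\Pi_h\asymp h^2$, we have $\psi(t)\lesssim1/t$ as $t\downarrow0$. Define
$$\chi(t,\sigma)=\psi(t)\exp\int_0^t\bigl(\Lambda(t',0)-\Lambda(t',\sigma)\bigr)\,dt'.$$
Then $\partial_t\chi=-\Lambda\chi$, and so
$$\partial_t^2\chi=-\sigma\,\partial_t\chi+\hat\zeta\chi.\tag{25}$$
For any $\sigma\in\mathbb C$, the function $\chi$ is defined for $t\le t_\sigma:=c/|\sigma|$. The linear equation (25) extends it to all $t<t_0$, and the extension is entire in $\sigma$.

Fix $t$, and let $|\sigma|$ be large. At time $t_\sigma$ we have $|\chi|\lesssim|\sigma|$ and $|\partial_t\chi|\lesssim|\sigma|^2$. If $\operatorname{Re}\sigma\le0$, then $\partial_t\chi=-\Lambda\chi$ holds throughout, so $|\chi(t,\sigma)|\lesssim|\sigma|^C$. If $\operatorname{Re}\sigma\ge0$, we use
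$$\chi(t)=\chi(t_\sigma)+\frac{1-e^{-\sigma(t-t_\sigma)}}\sigma\,\partial_t\chi(t_\sigma)+\int_{t_\sigma}^t\frac{1-e^{-\sigma(t-t')}}\sigma\,\hat\zeta(t')\chi(t')\,dt'.$$
Since $|\sigma|^{-1}\int_{t_\sigma}^t\hat\zeta\lesssim1$, Gronwall's inequality gives $|\chi(t,\sigma)|\lesssim|\sigma|$.

By Liouville's theorem, $\chi$ is a polynomial in $\sigma$, and the last bound shows that its degree is at most one. Write $\chi=\psi(t)-\varphi(t)\sigma$, and compare coefficients in (25). The coefficient of $\sigma^2$ shows that $\varphi$ is constant. If $\varphi=0$, then $\psi'=0$ and $\Lambda=0$, contrary to (24). So we may put $\hat\delta=\psi/\varphi$, and the other two coefficients give
$$\hat\delta'=-\hat\zeta,\qquad\hat\delta''=-\hat\delta\hat\delta',\qquad\Lambda=\frac{\hat\zeta}{\hat\delta-\sigma}.$$
For small $t$, the pole satisfies $\hat\delta(t)\ge c/t$. Hence $\hat\delta=\delta$ and $\hat\zeta=\zeta$ for some real value of $\nu^2$. Consequently
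$$1-2\partial_\sigma\Lambda(t,0)=\tanh^2(\nu t/2).\tag{26}$$

*Step 3: identifying $\nu$.* If $\alpha=0$, then (24) and (26) force $\nu=0$. So at $p_c$ we have $M_3(n)/n^2\to\partial_\sigma^3\Lambda(1,0)=3/4$. By Propositions 12 and 15, the limit
$$\kappa:=4\lim_{h\to\infty}S_h/h^2$$
therefore exists and lies in $(0,\infty)$. For general $\alpha$, (21) shows that the left side of (26) is $\kappa\alpha t^2/4+O(t^4)$ as $t\downarrow0$. Hence $\nu^2=\kappa\alpha$, for every subsequence.

Convergence of Laplace transforms now shows that, for $t<t_0$, the measure with mass $nf_{\lfloor nt\rfloor}(b)$ at $b/n$ converges weakly to $\zeta(t)e^{-\delta(t)y}\,dy$.

*Step 4: pointwise convergence.* Recall that $F_i(k)=f_i(k-i)$. Whenever $F_i\lesssim n^{-2}$ on $[i,Cn]$, (8) and (11) give, for $i<k\le Cn$,
$$F_{i+1}(k)-F_i(k)=\sum_{\substack{m+m'=k+i\\m,m'>i}}F_i(m)F_i(m')+O(n^{-4}).\tag{27}$$
In particular, the increment is $O(n^{-3})$. The proposed limit $\phi(t,w)=\zeta(t)e^{-\delta(t)(w-t)}$ satisfies the corresponding equation
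$$\partial_t\phi(t,w)=\int_t^w\phi(t,v)\,\phi(t,w+t-v)\,dv.\tag{28}$$

Let $h/n\to t\in(0,t_0)$ and $k/n\to w\ge t$. Sum (27) over $\varepsilon n\le i<h$. Since $(m,m')$ determines $i$, the result is a sum over a two-dimensional region of pairs $(m,m')$. Divide this region into squares of side $\eta n$. On each square, we may freeze $i$ at a cost of $O(\eta n^{-2})$ in each factor. The sum over the square then factorises, and Step 3 gives its limit.

Letting $\eta\to0$ and using (28), we find that
$$n^2\bigl(F_h(k)-F_{\lceil\varepsilon n\rceil}(k)\bigr)\to\phi(t,w)-\phi(\varepsilon,w).$$
By (20), $n^2F_{\lceil\varepsilon n\rceil}(k)=O(\varepsilon)$, and also $\phi(\varepsilon,w)\to0$ as $\varepsilon\to0$. This proves locally uniform convergence for $t<t_0$.

Finally, (27) is an Euler scheme for (28). The right side of (28) is locally Lipschitz in the supremum norm on $t\le w\le C$. Gronwall's inequality extends the convergence to all $t<t_*$, and maintains the bound needed for (27). ∎

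## 10. Completing the proofs

*Proof of the second assertion of Theorem 2.* Take $p=p_c+n^{-2}$, so that $\nu=\sqrt\kappa$. Since $\gamma$ is monotone, it suffices to show that $n\gamma(p)\to\nu$. Note that $\delta(t)\downarrow\nu$ and $\zeta(t)\to0$ as $t\to\infty$.

Let $0<\sigma'<\sigma<\nu$. For small $t$, we know that $nL_{\lfloor nt\rfloor}(\sigma/n)\to\zeta/(\delta-\sigma)$. By (9) and Proposition 16, while this quantity is bounded it is a subsolution, up to vanishing errors, of the Euler scheme for $\partial_t\Lambda=-\sigma\Lambda-\zeta+\Lambda^2$. Hence
$$\limsup_nnL_{\lfloor nt\rfloor}(\sigma/n)\le\frac{\zeta(t)}{\delta(t)-\sigma}\qquad\text{for all }t.$$
For large $t$, and then large $n$, it follows that
$$K'_{\lfloor nt\rfloor}(\sigma'/n)\le\frac{nL_{\lfloor nt\rfloor}(\sigma/n)}{\sigma-\sigma'}\le\frac14.$$
By Lemma 10(i), $n\gamma(p)\ge\sigma'$.

Now let $\sigma>\nu$, and choose $t$ with $\delta(t)<\sigma$. By Fatou's lemma, $nK_{\lfloor nt\rfloor}(\sigma/n)\to\infty$. Put $s_{\lfloor nt\rfloor}=\sigma/n$ and $s_{h+1}=s_h-\log(1-z_h^2)$. By (20), $s_h=\sigma/n+O(n^{-3})$ for all $h\ge nt$. Writing $k_h=K_h(s_h)$, we obtain from (11)
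$$k_{h+1}\ge(1-z_h)^2e^{-s_h}\bigl(k_h+(1-3z_h)k_h^2\bigr)-z_{h+1}.$$
Since $z_h=O(n^{-2})$, and $nk_h$ is initially large, $k_h$ never decreases. But if $\gamma(p)>\sup s_h$, then (13) gives $k_h\to0$. Thus $n\gamma(p)\le\sigma+o(1)$. ∎

*Proof of Theorem 3.* The first assertion is Proposition 16 with $t=1$ and $y=0$.

Suppose now that $\kappa\alpha<-4\pi^2$, so that $t_*<1$, and fix $t_1\in(t_*,1)$. We claim that for each $B$ and all large $n$, either $z_i>2/3$ for some $i\le t_1n$, or $\sum_{i\le t_1n}z_i>B$. Assume that neither holds. Constants in the next three paragraphs may depend on $B$.

As $t\uparrow t_*$, we have $\delta(t)<0$ and $\zeta(t)\to\infty$. So for any $A$ there is $t<t_*$ such that, for large $n$, we have $f_{\lfloor nt\rfloor}(b)\ge An^{-2}$ for all $b\le n$. Starting with $a=An^{-2}$ and $r=1$, we propagate a bound $f_h(b)\ge a_hr_h^b$, valid for $b\le n-h$.

Call a step good if $z_h\le1/6$ and $z_h^2\le a_h/4$. At a good step, Corollary 7 allows us to take $r_{h+1}=r_h(1+a_h/4)$. At any other step, (8) allows $r_{h+1}=r_h$. In both cases $a_{h+1}=(1-z_h)^2a_hr_h$. It follows that
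$$a_{h'}\ge c\,a_h\,r_h^{h'-h}\ge c\,a_h\qquad(h\le h'\le t_1n).$$

Each later step that is not good therefore has $z\gtrsim\sqrt{a_h}$, so there are $O(a_h^{-1/2})$ such steps. For a large constant $C_1$, after $C_1a_h^{-1/2}$ steps we thus have $\log r\gtrsim C_1\sqrt{a_h}$. After as many steps again, $a\ge4a_h$. Repeating this, $a$ exceeds $1$ within $O(n/\sqrt A)$ steps. For large $A$ this happens before height $t_1n$, contradicting $a_h\le z_h$. The claim follows.

Choose $B$ so large that the second alternative gives $Q_h\ge0.9$ for $h>t_1n$. Lemma 8 then gives $z_{h+1}\ge1.1z_h$ as long as $z_h\le2/3$. Also $z_h\ge z_h(p_c)\gtrsim h^{-2}$. So in either alternative, $T_h<1/3$ for some $h\le t_1n+O(\log n)$. By (1), $T_n\to0$.

Finally, (1) shows that $\mathcal F(p)$ exists, and that for every $n$,
$$-2^{-n}\log(2T_n)\le\mathcal F(p)\le-2^{-n}\log T_n.$$
Put $\xi=2\pi/\sqrt{\kappa(p_c-p)}$ and fix $\eta\in(0,1)$. By the first two assertions and monotonicity in $p$, for $p$ close to $p_c$ we have $T_n\ge1/2$ at $n=\lfloor(1-\eta)\xi\rfloor$, and $T_n\le1/4$ at $n=\lceil(1+\eta)\xi\rceil$. Hence $\log_2(1/\mathcal F(p))\sim\xi$. ∎

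## Open problems

(i) Is there a closed form for $p_c$ or for $\kappa$?

(ii) For fixed $p>p_c$, does $e^{\gamma(p)n}(1-T_n(p))$ have a positive limit? Is $\gamma$ analytic on $(p_c,1)$?

(iii) How does $T_n(p_c+\alpha n^{-2})$ behave when $\kappa\alpha=-4\pi^2$?
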